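\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Keller maps with few places at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two-dimensional Jacobian conjecture for maps having a component whose generic fibre has at most eleven places at infinity. We also prove it for maps whose non-properness curve has no component of degree greater than eight.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial map $(P,Q)\colon\bbC^2\to\bbC^2$ is a \emph{Keller map} if its Jacobian $[P,Q]=P_xQ_y-P_yQ_x$ is a non-zero constant. The \emph{places at infinity} of a smooth affine curve are the points that must be added to make it a compact Riemann surface. Their number for a generic fibre $P=c$ is the number of components of the link at infinity of that fibre. It is unchanged by polynomial changes of the coordinates $x,y$.

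The Jacobian conjecture says that every Keller map is an automorphism. Its analogue in dimension three and higher was disproved by Alp\"oge in 2026, but the plane case is open; see \cite{MY} for its present status. It is known when the degrees are at most $100$, by Moh \cite{Moh}, and when the map has at most five sheets, by work culminating in \cite{Zol}.

Another classical approach restricts the topology at infinity of one component and assumes nothing about degrees. Abhyankar \cite{Abh} treated the case of one place at infinity, and Dru\.zkowski \cite{Dru} proved the conjecture when the generic fibre of $P$ has at most two places. This is the best result of its kind that we know of. The main purpose of this paper is to replace two by eleven. We do not settle the conjecture in general.

The \emph{non-properness set} of $(P,Q)$ consists of the finite limits of $(P,Q)$ along sequences tending to infinity. It is empty or a union of polynomially parametrised curves \cite{Jel}. Nguyen Van Chau \cite{Chau} showed that for a Keller map the two degrees in each parametrisation have ratio $\deg P:\deg Q$. We obtain a lower bound for their size.

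We work with the tree formed by the Puiseux roots of $P$. Its division into major and minor branches is due to Moh \cite{Moh}. Expansions of $Q$ in fractional powers of $P$ are also a standard device; see \cite{Abh,ML}. Lemma \ref{le:f} is a form of a lemma that goes back to Dixmier and Joseph \cite{Jos}. Its numerical consequences have been developed by Heitmann \cite{Hei} and by Guccione, Guccione and Valqui \cite{GGV}, and the arithmetic of Section \ref{sec:major} is close to theirs.

What we add is a way to turn this arithmetic into a count of places. Each branching of the major part of the tree puts a new denominator into the expansion of $Q$. These denominators survive on the minor branches, where they force places to occur in large groups. With fewer than twelve places only three shapes remain. We exclude these by a birational change of coordinates.

Our results are as follows.

\begin{thm}\label{th:main}
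Let $(P,Q)$ be a Keller map. If the generic fibre of $P$ has at most eleven places at infinity, then $(P,Q)$ is an automorphism of $\bbC^2$.
\end{thm}

\begin{thm}\label{th:curve}
If a Keller map is not an automorphism, then its non-properness set has an irreducible component of degree at least nine.
\end{thm}

\section{Discs}\label{sec:discs}

From now on $(P,Q)$ is a Keller map that is not an automorphism, and $[P,Q]=1$. We use one classical result about such maps \cite[Corollary 10.2.21]{Ess} (see also \cite{ML}). After a polynomial change of the coordinates $x,y$ there are integers $A,B\ge1$ such that
\begin{equation}\label{eq:rect}
\text{$x^Ay^B$ occurs in $P$,}\qquad \deg_xP=A,\qquad \deg_yP=B.
\end{equation}
Equivalently, the leading form of $P$ is a constant multiple of $x^Ay^B$ for all positive weights on $x,y$. We write $\den r$ for the denominator of a rational number $r$.

A \emph{disc} is a pair $D=(\varphi,\delta)$, where $\delta$ is real and $\varphi$ is a finite sum of terms $cx^r$ with rational $r>\delta$. We think of it as the set of Puiseux series in descending powers of $x$ whose terms of exponent $>\delta$ add up to $\varphi$. Smaller discs lie \emph{below} larger ones.

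Giving $x$ and $y-\varphi$ the weights $1$ and $\delta$ defines a degree function $\deg_D$ on $\bbC(x,y)$. We write the leading form of a rational function $G$ as
$$x^{\deg_DG}g(t),\qquad t=(y-\varphi)x^{-\delta}.$$
Let $l$ be the least positive integer with $\varphi\in\bbC[x^{\pm1/l}]$. A leading form is a quotient of homogeneous elements of $\bbC[x^{\pm1/l},y-\varphi]$. Thus $g$ is a monomial if $\delta$ is irrational. If $\delta$ is rational, then
\begin{equation}\label{eq:sym}
g(t)=t^j\tilde g(t^\rho),\qquad \rho:=\den(l\delta),
\end{equation}
for some integer $j$ and rational function $\tilde g$.

The discs $(\varphi+t_0x^\delta,\delta-\epsilon)$, for small $\epsilon>0$, lie below $D$ \emph{in the direction $t_0$}. On moving to such a disc the degree of $G$ drops by $\epsilon\ord_{t_0}g$. On moving up to $(\varphi,\delta+\epsilon)$ it rises by $\epsilon\deg g$, where $\deg g$ is the order of the pole of $g$ at infinity.

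We always write $x^\lambda p(t)$ for the leading form of $P$, and put
$$a=1+\delta,\qquad \theta=a/\lambda .$$
The disc $D_*=(0,1)$ gives the total degree. Let $\T$ consist of $D_*$ and the discs below it for which $\lambda>0$ and $p$ is non-constant. Each of these contains a root $y(x)$ of $P$, so $\T$ is a finite tree. Exchanging $x$ and $y$ gives a second tree $\T'$, and we identify its top disc with $D_*$. General statements about discs apply to both trees.

A disc of the tree is a \emph{vertex} if $p$ has at least two distinct roots. The vertices and $D_*$ cut the trees into \emph{edges}. At a disc that is not a vertex, $p=c(t-t_0)^\nu$, and \eqref{eq:sym} gives $t_0=0$ or $\rho=1$. Hence $l$, $\nu$ and $a\nu-\lambda$ are constant along an edge. The edge is \emph{major} if $a\nu>\lambda$ and \emph{minor} if $a\nu<\lambda$. We use the same words for the direction leading into it.

\begin{lemma}\label{le:mono}
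The function $\theta$ increases down a major edge and decreases down a minor edge. Every edge below a minor edge is minor.
\end{lemma}
\begin{proof}
On an edge $d\theta/d\delta=(\lambda-a\nu)/\lambda^2$. On passing down through a vertex, $\nu$ decreases. This preserves the inequality $a\nu<\lambda$ if $a\ge0$, and the inequality is automatic if $a<0$.
\end{proof}

Every descending path in the tree finishes at a disc with $\lambda=0$ and $p$ non-constant, which we call an \emph{end}. For generic $c$, each solution of $p(t_0)=c$ at an end gives a root $\varphi+t_0x^\delta+\cdots$ of $P-c$, and so a place at infinity of $P=c$. From now on ``place'' means a place at infinity of this generic fibre.

Two roots give the same place only if they are conjugate. In particular, directions $t_0,t_1$ at one disc lead to different places unless $t_0^\rho=t_1^\rho$. By \eqref{eq:rect}, $y$ is bounded at the places coming from $\T$ and $x$ is bounded at those coming from $\T'$. So the two trees have no place in common.

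\section{Expanding $Q$ in powers of $P$}\label{sec:exp}

Let $D$ be a disc of the tree and $K_D$ the completion of $\bbC(x,y)$ with respect to $\deg_D$. The derivation $[P,\cdot\,]$ extends continuously to $K_D$. If $G\in K_D$ has leading form $x^\gamma g(t)$, then $\deg_D[P,G]\le\lambda+\gamma-a$, and the part of $[P,G]$ of this degree is
\begin{equation}\label{eq:br}
x^{\lambda+\gamma-a}(\lambda pg'-\gamma p'g).
\end{equation}
In $\T'$ the sign is reversed, which will not matter.

\begin{lemma}\label{le:exp}
There is a finite sum $\Phi=\sum c_rP^r$, over rational numbers $r>\theta-1$, such that $\deg_D(Q-\Phi)=a-\lambda$. If $\iota$ is the least common denominator of the $r$ with $c_r\ne0$, then $P$ has an $\iota$-th root $Z\in K_D$, and $\Phi$ is a Laurent polynomial in $Z$.
\end{lemma}
\begin{proof}
Start with $\Phi=0$, $\iota=1$, $Z=P$. At each stage $G=Q-\Phi$ satisfies $[P,G]=1$, so $\gamma=\deg_DG\ge a-\lambda$. Suppose the inequality is strict. Then \eqref{eq:br} vanishes, so $g$ is a constant times $p^r$, where $r=\gamma/\lambda$. Since $p$ is non-constant, $r$ is rational.

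Write $r\iota=b/k$ in lowest terms and choose integers $u,v$ with $ub+vk=1$. Up to a constant, $(G^uZ^v)^k$ has the same leading form as $Z$. The binomial series therefore gives a $k$-th root of $Z$ in $K_D$. We replace $Z$ by this root and $\iota$ by $k\iota$, and add a multiple of $P^r$ to $\Phi$ to lower $\gamma$.

Throughout the process $p$ is an $\iota$-th power, so $\iota$ divides $\deg p$. The numbers $r$ decrease and exceed $\theta-1$, so the process stops.
\end{proof}

We call the $r$ with $c_r\ne0$ the \emph{exponents} at $D$, and $\iota=\iota(D)$ the \emph{index} of $D$. They do not depend on choices. Indeed, in any valued extension of $K_D$ two determinations of $P^r$ differ by a root of unity, and distinct powers of $P$ have distinct degrees. More generally, let $r_0>\theta-1$. A finite sum of powers of $P$ that differs from $Q$ by an element of degree $<r_0\lambda$ has the same exponents $\ge r_0$ as $\Phi$.

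\begin{lemma}\label{le:const}
On a connected subset of $\T\cup\T'$ on which $\theta-1<r_0$, the set of exponents $\ge r_0$ is constant.
\end{lemma}
\begin{proof}
Fix $D$ in the subset, and approximate $Z$ closely by $Z_1\in\bbC(x,y)$. Then $Z_1^\iota/P-1$ has large negative degree at $D$, and $Q-\Phi(Z_1)$ has degree $<r_0\lambda$. These are rational functions, so the same holds at all nearby discs $D'$. Hence $P$ has an $\iota$-th root $Z'\in K_{D'}$ close to $Z_1$, and $Q-\Phi(Z')$ has degree $<r_0\lambda$ at $D'$. So the set in question is locally constant.
\end{proof}

Now let $\delta$ be rational. Write $x^{a-\lambda}g(t)$ for the leading form of $Q-\Phi$, and put $f=pg$. By \eqref{eq:br},
\begin{equation}\label{eq:f}
\lambda f'-af\,p'/p=1.
\end{equation}

\begin{lemma}\label{le:f}
Suppose that no root of $p$ has a multiplicity $\nu$ for which $\theta\nu$ is an integer $\le0$. This holds whenever $a>0$. Then $f$ is a polynomial with simple roots $t_i$, and these include all roots of $p$. If $\nu_i=\ord_{t_i}p$, then
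$$\lambda-a\nu_i=1/f'(t_i)\ne0 .$$
Moreover $\deg f\equiv1\pmod\rho$, and $f(0)=0$ if $\rho>1$. If $D$ is a vertex, then $\deg f=\theta\deg p\ge2$, the edge above $D$ is major, and some direction at $D$ is major.
\end{lemma}
\begin{proof}
The expansion of $Z^{\pm1}$ in descending powers of $x$ has coefficients in $\bbC[t,1/p]$. So $f$ has no finite poles away from the roots of $p$. Let $f$ have order $j$ at a root $t_0$ of $p$ of multiplicity $\nu$. The left side of \eqref{eq:f} begins with a non-zero multiple of $(\lambda j-a\nu)(t-t_0)^{j-1}$. Our hypothesis excludes $j\le0$, and $j\ge2$ is clearly impossible. Thus $j=1$ and $f$ is a polynomial. Evaluating \eqref{eq:f} at its roots gives the formula for $f'(t_i)$.

By \eqref{eq:sym} we have $f=t^j\tilde f(t^\rho)$ for some $j$, and \eqref{eq:f} forces $j\equiv1\pmod\rho$.

At a vertex $\deg f\ge2$, so the residues $\lambda-a\nu_i$ of $dt/f$ add up to zero. Hence one of them is negative, and $a\deg p=\lambda\deg f>\lambda$.
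\end{proof}

\begin{lemma}\label{le:jump}
Let $D$ be a vertex with $a>0$ and put $k(D)=\den\bigl(\iota(D)\theta(D)\bigr)$. Then $k(D)\ge2$, and $k(D)\iota(D)$ divides the index of every disc of the tree strictly above $D$.
\end{lemma}
\begin{proof}
Suppose $\iota\theta$ is an integer. Then $w=p^\theta$ is a polynomial of degree $\deg f$, and \eqref{eq:f} reads $(f/w)'=1/(\lambda w)$. So $f/w$ takes its value at infinity, which is finite, with multiplicity $\deg f-1$. But $f$ and $w$ have at least two common roots, so $f/w$ has at most $\deg f-2$ poles. This contradiction shows that $k(D)\ge2$.

We have $\deg g=\deg f-\deg p=(\theta(D)-1)\deg p$. Choose $Z_1$ as in the proof of Lemma \ref{le:const}, so close to $Z$ that $Q-\Phi(Z_1)$ has leading form $x^{a-\lambda}g(t)$. At a disc $D'$ slightly above $D$, this rational function has degree exactly $(\theta(D)-1)\lambda(D')$. The same is then true of $Q-\Phi(Z')$. Since $\theta(D')<\theta(D)$, it follows that $\theta(D)-1$ is an exponent at $D'$.

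By Lemmas \ref{le:mono} and \ref{le:f}, all edges above $D$ are major, so $\theta$ continues to decrease as we go up. By Lemma \ref{le:const}, the exponents at any disc above $D$ include $\theta(D)-1$ and the exponents at $D$. The least common denominator of these numbers is $k(D)\iota(D)$.
\end{proof}

\subsection{Normalisation}\label{subsec:norm}
Lemma \ref{le:f} at $D_*$ gives $A\ne B$. We may assume $A<B$. Then the top edge of $\T$ is major, and all edges of $\T'$ are minor.

At the discs $(0,\delta)$ with $0<\delta\le1$ of either tree we have $\theta\le1$. By Lemma \ref{le:const} the largest exponent at each of them is $\deg Q/\deg P$. Thus $Q$ also satisfies \eqref{eq:rect}, with $(A,B)$ multiplied by this ratio.

If the ratio is an integer, we can lower $\deg Q$ by subtracting a multiple of a power of $P$. So, without changing $P$, we may assume that
$$\deg Q/\deg P=n/m,\qquad \gcd(m,n)=1,\qquad m\ge2,\quad n\ge1.$$
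Along any path from $D_*$ on which $\theta<1+n/m$, the largest exponent remains $n/m$. On such a path,
\begin{equation}\label{eq:prop}
\deg_DQ=n\lambda/m,\qquad m\mid\iota(D).
\end{equation}
We call a vertex \emph{inner} if $a>0$ and $\theta<1+n/m$. All edges above it are major, so it lies in $\T$ and satisfies \eqref{eq:prop}. We put $\iota_*=\iota(D_*)$. Since $x^Ay^B$ is an $\iota_*$-th power, $\iota_*$ divides $A$ and $B$.

\subsection{Places on minor branches}

\begin{lemma}\label{le:minor}
Let $D$ be $D_*$ or an inner vertex, and let $E$ be an end below a minor direction at $D$. Then $\deg_EQ=0$, and the leading forms $p(t),q(t)$ of $P,Q$ at $E$ parametrise a component $S$ of the non-properness set. If $H(u,v)=0$ is the reduced equation of $S$, then $d=\deg_vH$ is divisible by $\iota(D)$. At least $d$ places come from $E$.
\end{lemma}
\begin{proof}
The function $\theta$ decreases from $D$ to $E$. So the exponents at $D$ persist along this path, and \eqref{eq:prop} holds on it. By continuity $\deg_EQ=0$, and comparing slopes gives $\deg q=(n/m)\deg p$. Writing $E=(\varphi,\delta)$, the map $(P,Q)$ tends to $(p(t),q(t))$ along $y=\varphi+tx^\delta$ as $x\to\infty$. This proves the statement about $S$.

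The curve $S$ has one place at infinity, and $u$ has a pole there. Up to a constant, therefore,
$$H=\prod_{i=1}^d\bigl(v-v_i(u)\bigr),\qquad v_i\in\bbC((u^{-1/d})).$$
Since $H(p,q)=0$, we have $\deg_EH(P,Q)<0$. Hence $\deg_{D'}H(P,Q)/\lambda(D')\to-\infty$ as $D'$ descends to $E$.

Let $r_0$ be the least exponent at $D$. For $D'$ close to $E$, one of the factors $Q-v_i(P)$ has degree $<r_0\lambda(D')$ in the complete field $K_{D'}(P^{1/d})$. All exponents $\ge r_0$ at $D'$ then occur in $v_i$. In particular the exponents at $D$ lie in $\frac1d\bbZ$, so $\iota(D)\mid d$.

Finally, for generic $c$ the polynomial $q$ takes $d$ distinct values at the solutions of $p(t)=c$. These are values of $Q$ at places coming from $E$.
\end{proof}

\section{Major paths}\label{sec:major}

By Lemma \ref{le:f}, a descending path of major edges can be continued through any vertex that it meets. On a major edge approaching an end, $a\nu-\lambda$ is a positive constant and $\lambda\to0$, so $\theta\to\infty$. Thus every major path reaches a disc with $\theta=1+n/m$. We call this disc a \emph{terminal}.

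By continuity in \eqref{eq:prop}, a terminal has $\deg_DQ=a-\lambda$. So $\Phi=0$ there, and $f=pq$, where $q$ is the polynomial in the leading form of $Q$. The roots of $p$ are therefore simple. Their number is divisible by $m$, so a terminal is a vertex.

For an edge above a terminal, with multiplicity $\nu$, put
$$\mu=\nu/m,\qquad \Delta=l(a\nu-\lambda)/m .$$
These are positive integers. Indeed, at a disc of the edge with irrational $\delta$, the leading form of $P^{1/m}$ is a multiple of some $x^\alpha(y-\varphi)^\mu$ with $l\alpha\in\bbZ$, and $\Delta=l(\mu-\alpha)$.

At an inner vertex or terminal, put
$$L=l\rho a,\qquad N=l\rho\lambda/m .$$
Then $L$ is a positive integer prime to $\rho$, and $m\theta=L/N$. If $\mu,\Delta$ belong to the edge above, Lemma \ref{le:f} gives
\begin{equation}\label{eq:in}
\deg f=\mu L/N,\qquad \rho\Delta=\mu L-N=N(\deg f-1).
\end{equation}
In particular $N$ is an integer. A major direction $t_i$ at an inner vertex, of multiplicity $m\mu_i$, leads to an edge with
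\begin{equation}\label{eq:out}
\Delta_i=\mu_iL-N\quad(t_i\ne0),\qquad \Delta_i=(\mu_iL-N)/\rho\quad(t_i=0).
\end{equation}

\begin{lemma}\label{le:term}
Write $\sigma,\kappa$ for the values of $\rho,N$ at a terminal, and let $\mu,\Delta$ belong to the edge above it. One of the following holds.
\begin{enumerate}
\item[(i)] $\sigma\mid n$, the number $s=(m\mu-1)/\sigma$ is a positive integer, and $\Delta=\kappa(s+\mu n/\sigma)$. At least $s+1$ places lie below the terminal.
\item[(ii)] $\sigma>1$, $\sigma\mid m$, and $\Delta=\kappa(m\mu+n\mu-1)/\sigma$. At least $m\mu/\sigma$ places lie below the terminal.
\end{enumerate}
In both cases $\Delta\ge\kappa\mu$.
\end{lemma}
\begin{proof}
By \eqref{eq:prop}, $\deg p=m\mu$ and $\deg q=n\mu$. So \eqref{eq:in} gives $\sigma\Delta=\kappa(m\mu+n\mu-1)$. If $\sigma=1$ we are in case (i).

If $\sigma>1$, exactly one of $p,q$ vanishes at $0$, and it does so simply. If this is $p$, then \eqref{eq:sym} gives $\sigma\mid m\mu-1$ and $\sigma\mid n\mu$, whence $\sigma\mid n$. If it is $q$, we get $\sigma\mid m$ in the same way. The bounds on places count the values of $t^\sigma$ at the roots of $p$.
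\end{proof}

\begin{prop}\label{pr:special}
There is an inner vertex $D$ with
$$2\le L<\rho\le k(D),$$
at which $0$ is not a major direction, and for which $k(D)>\rho$ if $p(0)=0$. In particular $\iota_*\ge3m$.
\end{prop}
\begin{proof}
Call an edge above a terminal \emph{thin} if $\Delta<\mu$. The top edge is thin, since it has $\mu=B/m$ and $\Delta=(B-A)/m$. By Lemma \ref{le:term}, the edge immediately above a terminal is not thin.

Consider a vertex at the bottom of a thin edge. There $\deg f\ge\rho+1$, so \eqref{eq:in} gives $N\le\Delta$ and
$$\mu L=\rho\Delta+N<(\rho+1)\mu.$$
Thus $L\le\rho$. By \eqref{eq:out}, a major edge in the direction $0$ is thin. If $L=1$, every major edge leaving the vertex is thin.

Call such a vertex \emph{special} if $L\ge2$. Then $L<\rho$, since $L$ is prime to $\rho$. We have shown that every thin edge has a special vertex somewhere below it. Choose a special vertex $D$ with no other special vertex below it. The direction $0$ at $D$ cannot be major. Since $f(0)=0$, Lemma \ref{le:f} gives the strict inequality $a\ord_0p<\lambda$.

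Let $x^\alpha(y-\varphi)^j$ be the term of least order in $y-\varphi$ in the leading form of $Z=P^{1/\iota(D)}$. Here $l\alpha\in\bbZ$ and $j=\ord_0p/\iota(D)$. Put $N'=l\rho\deg_DZ$. Then
$$N'-jL=\rho\cdot l(\alpha-j)$$
is a positive multiple of $\rho$. It is also divisible by $e=\gcd(L,N')$, which is prime to $\rho$. Since $\iota(D)\theta=L/N'$, we obtain
$$k(D)=N'/e\ge\rho+jL/e.$$
The last assertion follows from Lemma \ref{le:jump}, because $\rho\ge3$ and $m\mid\iota(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curve}]
Choose source coordinates as in \eqref{eq:rect}, but do not yet subtract powers of $P$ from $Q$. By Subsection \ref{subsec:norm}, a linear change in the target makes $\deg P<\deg Q$, with \eqref{eq:rect} holding for both polynomials. Subtracting a polynomial in $P$ from $Q$ does not alter the number $d$ of Lemma \ref{le:minor}. So an end of $\T'$ gives a component $S$ with $d\ge\iota_*\ge3m$, and
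$$\deg S=d\cdot\deg Q/\deg P.$$
If the ratio is an integer, then $\deg S\ge2d\ge12$. Otherwise it is $n/m$ with $n>m\ge2$, and $\deg S\ge3n\ge9$.
\end{proof}

\section{Fewer than twelve places}\label{sec:list}

From now on we assume that there are at most eleven places.

\begin{prop}\label{pr:list}
After a translation of $y$, the only inner vertex is $D=(0,-1/3)$. We have $\iota_*=3m$. The leading form of $P$ at $D$ is a constant times $R^m$, where $R$ is one of the following, with $z_1,z_2$ distinct and non-zero:
\begin{align*}
\mathrm{(I)}\quad &R=x^2(xy^3-z_1)^7,&&(m,n)=(2,13)\text{ or }(3,20);\\
\mathrm{(II)}\quad &R=x(xy^3-z_1)^4(xy^3-z_2),&&(m,n)=(2,7);\\
\mathrm{(III)}\quad &R=x(xy^3-z_1)^4(xy^3-z_2)^4,&&(m,n)=(2,7).
\end{align*}
The factors with exponent $4$ or $7$ give major directions, and the last factor in {\rm(II)} gives minor ones. Every terminal has $l=3$, $\sigma=n$ and $\kappa=1$.
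\end{prop}
\begin{proof}
By Lemma \ref{le:minor}, at least $\iota_*$ places come from $\T'$. At least one comes from $\T$, so $\iota_*\le10$.

Take $D$ as in Proposition \ref{pr:special} and write $k=k(D)\ge3$. Since $k\iota(D)\mid\iota_*$, we have $\iota(D)=m\in\{2,3\}$. By Lemma \ref{le:jump}, an inner vertex below $D$ would give $\iota(D)\ge2m$, and a vertex above $D$ would give $\iota_*\ge2km\ge12$. Hence $D$ is the only inner vertex.

It follows that $l=1$ at $D$. The exponents of $\varphi$ are then integers greater than $\delta>-1$, and they are $\le0$ by \eqref{eq:rect}. A translation of $y$ makes $\varphi=0$.

Now $k=\den(L/N)$, so $N\ge k\ge\rho>L$. Each major direction at $D$ thus has $\mu\ge2$, and contributes at least two places by Lemma \ref{le:term}. Each minor direction contributes at least two by Lemma \ref{le:minor}. At most $11-mk$ places come from $\T$. This leaves three possibilities:
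$$\begin{array}{l|ccc}
(m,k)&(2,3)&(2,4)&(3,3)\\ \hline
\text{places available for }\T&5&3&2
\end{array}$$

If $p(0)=0$, then $k>\rho\ge3$, so $k=4$. The minor direction $0$ and a major direction then give four places, which is too many. So $p(0)\ne0$, and $N=\rho\alpha$ for a positive integer $\alpha$. Since $L$ is prime to $\rho$,
$$k=\rho\alpha/\gcd(\alpha,L).$$
Therefore $\rho=k\in\{3,4\}$ and $\alpha\mid L$. As $2\le L<\rho$ and $L$ is prime to $\rho$, we get $L=\rho-1$ and $\delta=-1/\rho$. Thus
$$R=x^\alpha\prod_i(xy^\rho-z_i)^{\mu_i},\qquad \alpha\in\{1,\rho-1\},$$
and different factors lead to different places. By \eqref{eq:in}, $\deg f=L\sum\mu_i/\alpha$, and this is congruent to $1$ modulo $\rho$. Hence
\begin{equation}\label{eq:cong}
\sum\mu_i\equiv-\alpha\pmod\rho .
\end{equation}
A major factor with exponent $\mu$ leads directly to a terminal, along an edge with $l=\rho$ and $\Delta=(\rho-1)\mu-\rho\alpha$.

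\emph{Case 1: $\rho=4$.} Here $m=2$, so $n$ is odd. There is only one factor, so $\mu$ is odd by \eqref{eq:cong}, and $\Delta=3\mu-4\alpha$ is odd. In Lemma \ref{le:term}(i), both $s$ and $\mu n/\sigma$ are odd, which makes $\Delta$ even. In (ii) we have $\sigma=2$, and the bound on places forces $\mu=3$. Then $\alpha=1$ and $5=\kappa(3n+5)/2$, which has no solution. So this case does not occur.

\emph{Case 2: $\rho=3$.} Now $\Delta=2\mu-3\alpha$. From $\Delta\ge\kappa\mu$ we get $\kappa=1$ and $\mu\ge3\alpha$.

Suppose a terminal is of type (ii). Then $\sigma=m$, so $(m-n)\mu=3m\alpha-1$, and at least $\mu\ge3$ places lie below it. This forces $m=2$, $n=1$, $\alpha=1$ and $\mu=5$, and leaves no room for another factor. Hence $Q$ satisfies \eqref{eq:rect} with monomial $x^6y^{15}$. Proposition \ref{pr:special}, applied to the Keller map $(Q,-P)$, now gives an index $\ge6$ that divides both $6$ and $15$. This is absurd.

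So every terminal is of type (i). Since $\Delta<2\mu$, we have $\sigma=n$ and $s=\mu-3\alpha$. If $m=3$, the bound on places gives $s=1$. If $m=2$, then $s\le4$ and $s$ divides $2\mu-1=2s+6\alpha-1$. So $s$ divides $5$ or $11$, and again $s=1$. Thus every major factor has
\begin{equation}\label{eq:mu}
\mu=3\alpha+1,\qquad n=m\mu-1.
\end{equation}
A minor factor has exponent less than $3\alpha/2$. There are at most two factors, and only one if $m=3$.

For $\alpha=1$ the possible lists of exponents are $(4)$, $(4,1)$, $(4,4)$, and \eqref{eq:cong} removes the first. For $\alpha=2$ they are $(7)$, $(7,1)$, $(7,2)$, $(7,7)$, and \eqref{eq:cong} leaves only the first. Finally, $\iota_*$ is a multiple of $3m$ and is at most $10$, so $\iota_*=3m$.
\end{proof}

Write $(A,B)=3m(A_1,B_1)$. In types (I), (II), (III) the pair $(A_1,B_1)$ is $(3,7)$, $(2,5)$, $(3,8)$ respectively. In each case $A_1$ is prime and $2<B_1/A_1<3$.

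\begin{lemma}\label{le:other}
There is a function $\psi=b_0+b_1y^{-1}+b_2y^{-2}$ such that $P$ has degree $0$ when $y$ and $x-\psi$ are given the weights $1$ and $-B_1/A_1$.
\end{lemma}
\begin{proof}
We show that $\T'$ has no vertex. Otherwise consider its highest vertex. There $l=1$ and $\deg p=A$, and $p$ is a $3m$-th power by Lemma \ref{le:const}. Two roots of $p$ with different values of $t^\rho$ would give at least $2\iota_*\ge12$ places. So $p=c(t^\rho-b)^\nu$, with $\rho>1$ and $3m\mid\nu$.

As $A_1$ is prime, we get $\rho=A_1$ and $\nu=3m$. Then
$$\theta\nu=\frac{1+\delta}{B_1+A_1\delta}.$$
The denominator is an integer and the numerator is not, so $\theta\nu\notin\bbZ$. By Lemma \ref{le:f} the edge above this vertex is major, whereas all edges of $\T'$ are minor.

Thus $\T'$ is a single edge, on which $l=1$ and $\lambda=B+A\delta$. Its end is a disc $(\psi,-B_1/A_1)$, and the exponents of $\psi$ are integers $\le0$.
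\end{proof}

\section{Excluding the three types}\label{sec:kill}

With $\psi$ as in Lemma \ref{le:other}, put
$$z=y^3(x-\psi),\qquad w=z-z_1,\qquad U=w/y .$$
Then
\begin{equation}\label{eq:x}
xy^2=U-h(y),\qquad h(y)=-z_1y^{-1}-y^2\psi .
\end{equation}
So $P$ and $Q$ lie in $\bbC[U,y^{\pm1}]$, and their Jacobian with respect to $(U,y)$ is $y^{-2}$. Put $\varepsilon=3-B_1/A_1$. This equals $2/3$, $1/2$, $1/3$ in the three types. Recall that $\alpha=2$ in type (I) and $\alpha=1$ otherwise.

\begin{lemma}\label{le:form}
We have
$$P=c_0+c_1U+\sum_{j\ge2}c_{ij}U^iy^j,\qquad c_1\ne0,$$
and every monomial $U^iy^j$ of $P$ satisfies
\begin{equation}\label{eq:supp}
\varepsilon i\le i-j\le3m\alpha .
\end{equation}
\end{lemma}
\begin{proof}
We use three degree functions. For each of them the leading forms of $w$ and $y$ are algebraically independent. The degree of $P$ is therefore the largest degree of a monomial $U^iy^j=w^iy^{j-i}$ occurring in it, and likewise for $Q$.

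For the weights of Lemma \ref{le:other}, the degrees of $w,y,P$ are $\varepsilon,1,0$. At the inner vertex, $w$ has leading form $xy^3-z_1$, and the degrees of $w,y,P$ are $0,-1/3,m\alpha$. These two facts give \eqref{eq:supp}.

Now take a terminal below the direction $t_1$, where $t_1^3=z_1$. Write its value of $\delta$ as $-(1+\gamma)/3$. It has $l=3$, $\sigma=n$ and $\kappa=1$, so $3\lambda/m=1/n$. Descending from the inner vertex gives $3\lambda/m=3\alpha-\mu\gamma$. By \eqref{eq:mu}, it follows that $\gamma=1-m/n$.

Since $0<\gamma<1$ and $l=3$, the terminal has $\varphi=t_1x^{-1/3}$. There the leading forms of $y$ and $w$ are constant multiples of $x^{-1/3}$ and $x^{1/3}(y-\varphi)$. After multiplying all degrees by $3$, we find
$$\deg U=\deg P=m/n,\qquad \deg y=-1,\qquad \deg Q=1.$$
As $m<n$, this implies
$$P=c_0+c_1U+yp_1(U)+O(y^2),\qquad Q=c_2y^{-1}+q_0(U)+O(y),$$
with polynomials $p_1,q_0$. Hence
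$$P_UQ_y-P_yQ_U=-c_1c_2y^{-2}-c_2p_1'(U)y^{-1}+O(1).$$
This equals $y^{-2}$, so $c_1c_2=-1$ and $p_1$ is constant. The monomial $y$ violates \eqref{eq:supp}, so $p_1=0$.
\end{proof}

We will also use the fact that $P$ is a polynomial in $x$ and $y$. Let $y_0(U)=-z_1/U+O(U^{-2})$ be the solution of $h(y)=U$ that tends to $0$ as $U\to\infty$. Near this solution $h'(y)=O(U^2)$. By \eqref{eq:x}, $x$ stays bounded if $y=y_0(U)+O(U^{-4})$. Therefore
\begin{equation}\label{eq:tube}
\text{$P$ is bounded as $U\to\infty$ with $y=y_0(U)+O(U^{-4})$.}
\end{equation}

\begin{lemma}\label{le:I}
Type {\rm(I)} does not occur.
\end{lemma}
\begin{proof}
Here \eqref{eq:supp} gives $i\ge3j$. With $\tau=U^3y$ we can write
$$P=c_0+c_1U+\tau^2\Pi(U,\tau)$$
for a polynomial $\Pi$. Let $\tau_0(U)$ be the polynomial part of $U^3y_0(U)$, which has degree $2$. On the curve $\tau=\tau_0(U)$ we have $y=y_0(U)+O(U^{-4})$. The restriction of $P$ to this curve is a polynomial in $U$, so by \eqref{eq:tube} it is a constant $c$. Then $\tau_0^2$ divides $c_1U+c_0-c$, contradicting $c_1\ne0$.
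\end{proof}

\begin{lemma}\label{le:II}
Type {\rm(II)} does not occur.
\end{lemma}
\begin{proof}
Here \eqref{eq:supp} gives $i\ge2j$ and $i-j\le6$. With $V=U^2y=Uw$ we have
\begin{equation}\label{eq:II}
P=c_0+c_1U+V^2\Pi(U,V),\qquad \deg\Pi\le4.
\end{equation}
We claim that $P$ is bounded as $U\to\infty$ in each of two regions
\begin{equation}\label{eq:two}
V=e_iU+\beta_i+\gamma_iU^{-1}+O(U^{-2}),\qquad e_1=-z_1,\quad e_2=z_2-z_1,
\end{equation}
for suitable constants $\beta_i,\gamma_i$. The first region is given by \eqref{eq:tube}.

For the second, consider a minor direction belonging to $z_2$. It has multiplicity $2$. By \eqref{eq:prop}, $p$ is a square at every disc of the tree below it, so there is no further vertex. Thus $l=3$ on this branch, and $\lambda$ falls from $2$ to $0$ as $\delta$ falls from $-1/3$ to $-4/3$.

Put $x=s^{-3}$ and $y=sY$. We conclude that $P$ is bounded as $s\to0$ with $Y=\chi(s)+O(s^3)$, for a polynomial $\chi$ with $\chi(0)^3=z_2$. The map
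$$(s,Y)\longmapsto(1/U,\,V/U)=(sY/w,\,w),\qquad w=Y^3-z_1+O(s),$$
is biholomorphic near $(0,\chi(0))$, and its first coordinate is $s$ times a unit. It therefore carries this region to one of the form \eqref{eq:two}, which proves the claim.

Since $e_1\ne e_2$, the functions $X_i=V-e_iU-\beta_i$ are affine coordinates on the $(U,V)$-plane. Put $W=X_1X_2$. There is a constant $w_1$ such that, for every $b\in\bbC$, the first region contains the branch
$$W=w_1+b/X_2,\qquad X_2\to\infty.$$
The second region contains similar branches with the indices exchanged. As $e_1,e_2\ne0$, \eqref{eq:II} shows that on each of these branches
\begin{equation}\label{eq:asym}
\Pi\sim-c_1/(e_i^2U).
\end{equation}

Since $\deg\Pi\le4$, we may write
$$\Pi=\pi_0(W)+\sum_{j\ge1}\bigl(X_1^j\pi_j(W)+X_2^j\tilde\pi_j(W)\bigr),\qquad \deg\pi_j,\ \deg\tilde\pi_j\le1\quad(j\ge1).$$
By \eqref{eq:asym}, $\Pi$ tends to $0$ on the branches in the first region. Taking $b=0$ gives $\pi_0(w_1)=0$ and $\tilde\pi_j(w_1)=0$ for all $j$. Taking $b=1$ then gives $\tilde\pi_j'=0$. So every $\tilde\pi_j$ vanishes. The second region shows in the same way that $\pi_j=0$ for $j\ge1$.

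Thus $\Pi=\pi_0(W)$, which is identically zero on $W=w_1$. This contradicts \eqref{eq:asym}.
\end{proof}

\begin{lemma}\label{le:III}
Type {\rm(III)} does not occur.
\end{lemma}
\begin{proof}
Regard $P$ as an element of $\bbC[z,y^{\pm1}]$, and let $C(z)$ be the coefficient of $y^{-1}$. It collects the monomials $U^iy^j$ with $i-j=1$. By \eqref{eq:supp} these have $i\le3$. Lemma \ref{le:form} therefore gives
$$C(z)=c_1(z-z_1)+c_{32}(z-z_1)^3 .$$
So $C$ is a non-zero polynomial of degree at most $3$ with $C(z_1)=C''(z_1)=0$.

The definition of $C$ does not involve $z_1$, and in this type $z_1$ and $z_2$ play the same role. Hence also $C(z_2)=C''(z_2)=0$. The polynomial $C''$ has degree at most $1$ and two roots, so it vanishes. The same argument then gives $C=0$, a contradiction.
\end{proof}

Proposition \ref{pr:list} and Lemmas \ref{le:I}, \ref{le:II} and \ref{le:III} together prove Theorem \ref{th:main}.

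\section{Twelve places}

The bound in Theorem \ref{th:main} is the point at which new numerical types appear. With $\rho=3$, $\alpha=1$ and a single factor, Lemma \ref{le:term}(i) and \eqref{eq:cong} also allow
$$\mu=8,\quad(m,n)=(2,3),\qquad\text{and}\qquad\mu=5,\quad(m,n)=(3,7).$$
Our estimates give $6+6$ places in the first case and $3+9$ in the second. The first has degrees $(66,99)$, so it falls under Moh's theorem \cite{Moh}. The second has degrees $(63,147)$, and the arguments above do not exclude it. Lists of numerical candidates, arranged by degree instead of by the number of places, can be found in \cite{GGHV}.

\end{document}
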